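\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Gegenbauer polynomials on an ellipse by a contour shift]
{Orthogonality and completeness of Gegenbauer polynomials on an ellipse by a contour shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akemann, Nagao, Parra and Vernizzi that the Gegenbauer polynomials $C_n^{(1+\alpha)}$, $\alpha>-1$, form an orthogonal basis of a weighted Bergman space on an ellipse. A single shift of contour turns the planar inner product into an integral over the segment between the foci. Orthogonality, the norms and completeness then all follow from the corresponding facts on the real line.
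\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complex eigenvalues of several random matrix ensembles form determinantal point processes, whose kernels are built from planar orthogonal polynomials. For the elliptic Ginibre ensemble these are the Hermite polynomials \cite{EM,FKS}, and for truncations of unitary matrices they are monomials \cite{ZS}. Both are limiting cases of a Coulomb gas confined to an ellipse, which was solved in \cite{NAKP} by means of Gegenbauer polynomials.

That solution rests on the main theorem of Akemann, Nagao, Parra and Vernizzi \cite{ANPV}, restated as Theorem \ref{thm:main} below. For the flat weight it concerns the Chebyshev polynomials of the second kind and is classical, see \cite{Henrici}. For general weights we know of two orthogonality proofs, both in \cite{ANPV}. The first treats even and odd degrees separately, expands the integral into triple sums, and evaluates these through a regularised hypergeometric integral. The second is an induction on the degree which assumes the Chebyshev case, and the norms are not derived from it. Completeness is argued separately, by a limit that needs further justification, see Remark \ref{rem:limit}.

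In this work we obtain the whole theorem from one identity, \eqref{eq:focal}, which moves the inner product from the ellipse to its focal segment. The identity shows that the Gram matrix of the Gegenbauer polynomials is triangular. Being Hermitian, it is diagonal. Evaluation at a focus gives the norms. Since the identity holds for every function in the Bergman space, it gives completeness too. The only facts about Gegenbauer polynomials that we use are their orthogonality relation on $[-1,1]$ and their non-vanishing at $1$.

Two of the ideas have precedents. Berezin, Kuijlaars and Parra \cite{BKP} deform the angular integral at fixed radius in order to pass from planar to contour orthogonality for modified Gaussian weights. Carlen, Geronimo and Loss \cite[Section 1.3]{CGL} prove Gegenbauer's product formula by showing that an averaging operator is self-adjoint and does not raise degrees, and they read off its eigenvalues at an endpoint. The same averages occur in tomography on the disc \cite{LS,DG}. Our operator $K$ is that of \cite{CGL} with its parameter continued beyond $1$. What we add is that this operator represents the inner product on the ellipse, so that its symmetry needs no calculation. No result from these papers or from \cite{ANPV} is assumed.

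Section \ref{sec:space} introduces the Bergman space and proves the identity. In Section \ref{sec:main} we state the theorem and deduce first the orthogonality relation and then completeness.

\section{The weighted Bergman space and the focal segment}\label{sec:space}

Throughout, $a>b>0$ and $\alpha>-1$ are fixed. With $z=x+iy$ and $h(z)=x^2/a^2+y^2/b^2$, let
\begin{equation}
E=\{z\in\mathbb{C}:h(z)<1\},\qquad
\dd A_\alpha(z)=\frac{1+\alpha}{\pi ab}\,(1-h(z))^\alpha\,\dd x\,\dd y .
\end{equation}
The foci of $E$ are $\pm c$, where $c=\sqrt{a^2-b^2}$. We define $\tau>0$ by
\begin{equation}
a=c\cosh\tau,\quad b=c\sinh\tau,\qquad\text{so that}\quad
\cosh2\tau=\frac{a^2+b^2}{a^2-b^2}.
\end{equation}
In the coordinates $x=ar\cos\theta$, $y=br\sin\theta$, with $0\leq r<1$ and $0\leq\theta<2\pi$, we have
\begin{equation}\label{eq:polar}
z=cr\cos(\theta-i\tau),\qquad
\dd A_\alpha=\frac{1+\alpha}{\pi}\,(1-r^2)^\alpha\,r\,\dd r\,\dd\theta .
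\end{equation}
In particular $\dd A_\alpha$ has total mass one.

The Bergman space $A^2_\alpha$ consists of the analytic functions in $L^2(E,\dd A_\alpha)$, with inner product $\langle f,g\rangle_\alpha=\int_E f\bar g\,\dd A_\alpha$. It is a Hilbert space for the usual reason. The weight is bounded below on compact subsets of $E$, so by the mean value property a Cauchy sequence in $A^2_\alpha$ converges locally uniformly, and its $L^2$-limit is therefore analytic.

Let $\nu$ and $\sigma$ be the probability measures on $(-1,1)$ with
\begin{equation}
\dd\nu(u)\propto(1-u^2)^{\alpha+\frac12}\,\dd u,\qquad
\dd\sigma(t)\propto(1-t^2)^{\alpha}\,\dd t .
\end{equation}
For a polynomial $g$ and $-1\leq u\leq1$ put
\begin{equation}\label{eq:K}
(Kg)(u)=\int_{-1}^1 g\left(u\cosh2\tau-it\sqrt{1-u^2}\,\sinh2\tau\right)\dd\sigma(t).
\end{equation}
Expand the integrand in powers of $t$. The odd powers integrate to zero, so only even powers of the square root survive. Hence $Kg$ is a polynomial, with
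\begin{equation}\label{eq:Kprop}
\deg Kg\leq\deg g,\qquad (Kg)(1)=g(\cosh2\tau).
\end{equation}

\begin{prop}\label{prop:focal}
For every $f\in A^2_\alpha$ and every polynomial $g$,
\begin{equation}\label{eq:focal}
\int_E f(z)\,g(\bar z/c)\,\dd A_\alpha(z)=\int_{-1}^1 f(cu)\,(Kg)(u)\,\dd\nu(u).
\end{equation}
\end{prop}

\begin{proof}
We use the coordinates \eqref{eq:polar} and first fix $r<1$. For $0\leq\eta\leq\tau$, the map $\theta\mapsto cr\cos(\theta-i\tau)$ sends the line $\operatorname{Im}\theta=\eta$ onto the possibly degenerate ellipse with semi-axes $cr\cosh(\tau-\eta)<a$ and $cr\sinh(\tau-\eta)<b$, which lies in $E$. The integrand on the left of \eqref{eq:shift} below is thus analytic on the strip $0\leq\operatorname{Im}\theta\leq\tau$, and it is $2\pi$-periodic. By Cauchy's theorem we may replace $\theta$ by $\theta+i\tau$:
\begin{multline}\label{eq:shift}
\int_0^{2\pi}f\big(cr\cos(\theta-i\tau)\big)\,g\big(r\cos(\theta+i\tau)\big)\,\dd\theta\\
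=\int_0^{2\pi}f(cr\cos\theta)\,g\big(r\cos(\theta+2i\tau)\big)\,\dd\theta .
\end{multline}
Now integrate against $\frac{1+\alpha}{\pi}(1-r^2)^\alpha r\,\dd r$. Fubini's theorem applies on both sides, because $f$ is integrable on $E$ and bounded on $[-c,c]\subset E$. The left side becomes that of \eqref{eq:focal}. On the right we substitute
\[
r\cos\theta=u,\qquad r\sin\theta=t\sqrt{1-u^2},\qquad u,t\in(-1,1).
\]
Then $f$ is evaluated at $cu$, and $r\cos(\theta+2i\tau)$ is the argument of $g$ in \eqref{eq:K}. Moreover $1-r^2=(1-u^2)(1-t^2)$ and $r\,\dd r\,\dd\theta=\sqrt{1-u^2}\,\dd u\,\dd t$. The measure is therefore a multiple of $\dd\nu(u)\,\dd\sigma(t)$, and the multiple is $1$ since both have mass one. Integrating over $t$ gives \eqref{eq:focal}.
\end{proof}

\section{Orthogonality and completeness of the Gegenbauer polynomials}\label{sec:main}

We abbreviate $C_n=C_n^{(1+\alpha)}$. This is a real polynomial of degree $n$, with $C_n(1)=(2+2\alpha)_n/n!>0$. Its classical orthogonality relation \cite[Tables 18.3.1 and 18.6.1]{NIST}, written for the probability measure $\nu$, is
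\begin{equation}\label{eq:real}
\int_{-1}^1C_m(u)\,C_n(u)\,\dd\nu(u)=\frac{1+\alpha}{1+\alpha+n}\,C_n(1)\,\delta_{mn}.
\end{equation}
For $n=0,1,2,\ldots$ set
\begin{equation}
h_n=\frac{1+\alpha}{1+\alpha+n}\,C_n\!\left(\frac{a^2+b^2}{a^2-b^2}\right),\qquad
p_n^{(\alpha)}(z)=\frac{C_n(z/c)}{\sqrt{h_n}}.
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{ANPV}}]\label{thm:main}
For all $a>b>0$ and $\alpha>-1$, the polynomials $p_n^{(\alpha)}$, $n\geq0$, are an orthonormal basis of $A^2_\alpha$.
\end{thm}

We begin with orthonormality, which also shows that $h_n>0$.

\begin{lem}\label{lem:orth}
For all $m,n\geq0$,
\begin{equation}\label{eq:orth}
G_{mn}:=\int_E C_m(z/c)\,C_n(\bar z/c)\,\dd A_\alpha(z)=h_n\,\delta_{mn}.
\end{equation}
Furthermore, $KC_n=\kappa_nC_n$ with $\kappa_n=C_n(\cosh2\tau)/C_n(1)>0$.
\end{lem}

\begin{proof}
Proposition \ref{prop:focal} gives
\begin{equation}\label{eq:gram}
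G_{mn}=\int_{-1}^1C_m\,(KC_n)\,\dd\nu .
\end{equation}
As $\deg KC_n\leq n$, this vanishes for $m>n$ by \eqref{eq:real}. But $G_{mn}=\overline{G_{nm}}$, so it vanishes for $m<n$ as well. The latter says that the expansion of $KC_n$ in $C_0,\ldots,C_n$ contains only the last term, that is, $KC_n=\kappa_nC_n$ for some constant $\kappa_n$. At $u=1$ we find from \eqref{eq:Kprop} that $\kappa_nC_n(1)=C_n(\cosh2\tau)$. Hence by \eqref{eq:gram} and \eqref{eq:real}
\[
G_{nn}=\frac{1+\alpha}{1+\alpha+n}\,\kappa_nC_n(1)=h_n .
\]
Since $G_{nn}$ is the squared norm of a non-zero polynomial, $h_n$ and $\kappa_n$ are positive.
\end{proof}

It remains to show that the system is complete.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $f\in A^2_\alpha$, Proposition \ref{prop:focal} and Lemma \ref{lem:orth} give
\begin{equation}\label{eq:coeff}
\langle f,p_n^{(\alpha)}\rangle_\alpha=\frac{\kappa_n}{\sqrt{h_n}}\int_{-1}^1f(cu)\,C_n(u)\,\dd\nu(u).
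\end{equation}
Suppose that the left side vanishes for every $n$. Then the function $u\mapsto f(cu)$, which is continuous on $[-1,1]$, is orthogonal in $L^2(\nu)$ to all polynomials. By the Weierstrass approximation theorem it is zero. Thus $f$ vanishes on $[-c,c]$, and by the identity theorem on all of $E$.
\end{proof}

\begin{rem}\label{rem:limit}
In the arXiv version of \cite{ANPV}, completeness is deduced by letting $b\to0$ in the relations $\langle f,p_n^{(\alpha)}\rangle_\alpha=0$. These relations are assumed for one value of $b$ only, so that step needs a further argument. Formula \eqref{eq:coeff} reaches an integral over a real interval while keeping the ellipse fixed.
\end{rem}

\begin{rem}
The relation $KC_n=\kappa_nC_n$ in Lemma \ref{lem:orth} is Gegenbauer's product formula \cite[18.17.5]{NIST} with one of its two angles imaginary. Here it is a by-product of the proof, as are the planar orthogonality of the Chebyshev polynomials of the second kind ($\alpha=0$) and of the Legendre polynomials ($\alpha=-\frac12$).
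\end{rem}

\end{document}
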